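# A necessary and sufficient condition for compactness of enriched logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamsma and Tendas proved compactness for enriched logic under hypotheses that make ordinary ultraproducts satisfy Łoś's theorem. We replace these by a strictly weaker condition: Łoś's theorem holds after one fixed endofunctor is applied to the factors. We prove that this condition is also necessary when the base is locally finitely presentable as a closed category and its factorisation system is proper and finitary. As applications, compactness holds over a coherent topos where Łoś's theorem fails, and it holds over the quasi-coherent sheaves on a Noetherian scheme exactly when the scheme is semi-separated.

## 1. Introduction

The enriched logic of Rosický and Tendas [RT1, RT2] is interpreted in a *base*. This is a complete and cocomplete symmetric monoidal closed category $\mathcal V$, with unit $I$ and internal hom $A^X$, together with a factorisation system $(\mathcal E,\mathcal M)$. The class $\mathcal M$ consists of monomorphisms and is closed under the powers $(-)^X$. Hence $\mathcal E$ is closed under the functors $X\otimes-$.

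We say *finite* for finitely presentable. A base is *ready* ("reduced product ready" in [KT]) if finite limits and finite powers commute with filtered colimits and $\mathcal M$ is closed under filtered colimits. The best previous compactness theorem is the following.

**Theorem (Kamsma–Tendas [KT, Theorem 1.3]).** *Let $\mathcal V$ be ready, and assume:*

**(P)** *$\mathcal E$ is closed under small products.*

*For positive, rather than regular, logic assume also:*

**(U)** *for every ultrafilter $\mathcal U$, the arrows $0\to\prod_{\mathcal U}0$ and $\prod_{\mathcal U}A_j+\prod_{\mathcal U}B_j\to\prod_{\mathcal U}(A_j+B_j)$ lie in $\mathcal E$.*

*Then a finitely satisfiable set of sequents, possibly with parameters, has a model, provided that $I$ is finite or all sequents with parameters have the form $\top\vdash\varphi(\bar p)$.*

They show that Łoś's theorem fails for sheaves on the Cantor space, but they prove no converse to the compactness theorem. We give a condition equivalent to compactness.

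### Results

Call a base *standard* if:

- it is locally finitely presentable;
- its finite objects contain $I$ and are closed under $\otimes$;
- $\mathcal M$ is closed under filtered colimits and $\mathcal E$ consists of epimorphisms.

This is the finitary, proper setting of [RT1]. Standard bases are ready.

*Subobject* means $\mathcal M$-subobject. The *image* $\operatorname{im}f$ of a family $f=(f_k\colon B_k\to A)_{k=1}^n$ is the least subobject through which all $f_k$ factor. The family is a *cover* if $\operatorname{im}f=A$. We fix either regular or positive logic. The size $n$ is *admissible* if $n=1$ in the regular case, and for all $n\ge0$ in the positive case.

A *resolution* is a small cofiltered diagram $W=(W_d\to I)_{d\in D}$ in $\mathcal V/I$ with every $W_d\to I$ in $\mathcal E$. It defines a functor
$$F_WA=\operatorname{colim}_{d}A^{W_d}.$$

A *Łoś functor* (Definition 3.1) is an endofunctor $F$ that respects the logical operations and for which ultraproducts commute with the images of families of the form $Ff$. Our notion of compactness (Section 2) allows many sorts and Boolean combinations of formulas with parameters.

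**Theorem A.**

1. *If $\mathcal V$ is ready and has a Łoś functor, then every finitely satisfiable theory has a model, provided that $I$ is finite or all sentences of the theory have the form $\varphi(\bar p)$.*
2. *If $\mathcal V$ is standard, the logic is compact if and only if $\mathcal V$ has a Łoś functor.*
3. *If moreover $\mathcal M$ is the class of all monomorphisms, the functor in (2) can be taken to be $F_W$ for a resolution $W$.*

The Kamsma–Tendas theorem is the case $F=\mathrm{id}$ of (1). Two explicit criteria follow.

**Theorem B.** *Let $\mathcal V$ be standard, let $\mathcal M$ be all monomorphisms, and let covers of admissible size be stable under pullback. The logic is compact if and only if some resolution satisfies:*

**(R)** *For every finite $G$ and admissible $n$, there is a cover $(G_i\to G)_i$ by finite objects with the following property. For every $d$ and every cover $(B_k\to W_d\otimes G)_{k=1}^n$, there is $d'\to d$ such that each $W_{d'}\otimes G_i\to W_d\otimes G$ factors through some $B_k$.*

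**Theorem C.** *Let $\mathcal V$ be standard with $I$ $\mathcal E$-projective. The logic is compact if and only if the identity is a Łoś functor. If also $\mathcal E$ is closed under binary products, then regular logic is compact if and only if (P) holds, and positive logic is compact if and only if (P) and (U) hold.*

Without projectivity of $I$, our condition is strictly weaker than that of [KT].

**Theorem D.** *Use the (strong epi, mono) factorisation systems.*

1. *There is a coherent topos over which positive logic is compact, although (P) fails and Łoś's theorem fails for the formula $\exists x\,\top$.*
2. *Positive logic over $\mathrm{QCoh}(\mathfrak X)$ is compact for every quasi-compact semi-separated scheme $\mathfrak X$. For Noetherian $\mathfrak X$, it is compact only if $\mathfrak X$ is semi-separated.*
3. *Positive logic is not compact over the sheaves on any infinite Stone space. Even regular logic is not compact over $\mathbf{Pos}$ or $\mathbf{Cat}$.*

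In (2), condition (P) fails for every non-affine quasi-projective scheme over a Noetherian ring [K]. Part (3) corrects [KT, §9.7], which lists $\mathbf{Pos}$ with this factorisation system as satisfying (P).

The general theme that compactness yields ultraproduct-like constructions goes back to Makowsky and Shelah [MS]. Our resolutions are internal analogues of the projective pro-objects in Barr's embedding theorem [B].

## 2. Conventions

We write $a\in R$ when the arrow $a$ factors through the subobject $R$. The transpose of $a\colon X\to A$ is $\hat a\colon I\to A^X$. The image of the equaliser of $g,h$ is $[g=h]$. Ultraproducts are $\prod_{\mathcal U}A_j=\operatorname{colim}_{K\in\mathcal U}\prod_{j\in K}A_j$. We use standard facts on locally presentable categories from [AR].

In a ready base, images commute with filtered colimits, and ultraproducts preserve finite limits, finite powers and $\mathcal M$. In a standard base, equalisers lie in $\mathcal M$, and a subobject is determined by the arrows from finite objects that factor through it. We also have:

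**(∗)** If $(B_k\to G)_k$ covers a finite object of a standard base, there are finite $B'_k$ and arrows $B_k'\to B_k$ such that $(B_k'\to G)_k$ is a cover.

To see this, write the $B_k$ as filtered colimits of finite objects and lift $\mathrm{id}_G$ to one of the resulting images.

We use the many-sorted form of the logic. An *arity* is a family $X=(X_s)$ of finite objects indexed by the sorts, all but finitely many equal to $0$. Put $A^X=\prod_sA_s^{X_s}$. A structure interprets function symbols as arrows $A^X\to A^Y$, relation symbols as subobjects of $A^X$, and parameters as arrows $I\to A^X$.

Terms are built from function symbols and the arrows $A^u$, for $u\colon Y\to X$, by composition, finite products and finite powers. The term for $A^u$ is written $u(x)$.

The atomic formulas $s=t$, $R^Y(t)$ and $\top$ denote $[s=t]$, $t^{-1}(R^Y)$ and the whole object. *Regular* formulas are built from these by $\wedge$ (intersection) and $\exists$ (image under a projection). *Positive* formulas also allow $\bot$ and $\vee$, the images of the empty family and of a pair of inclusions.

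A sequent $\varphi\vdash\psi$ holds in $A$ if $\varphi(A)\le\psi(A)$. For a tuple of parameters, $\varphi(\bar p)$ holds if $\bar p^A\in\varphi(A)$. A *sentence* is a Boolean combination of expressions $\varphi(\bar p)$, evaluated classically. A *literal* is $\varphi(\bar p)$ or $\neg\varphi(\bar p)$.

A *theory* is a set of sequents and sentences. A model interprets the sorts and symbols occurring in the theory and satisfies its members. The logic is **compact** if a theory has a model whenever all its finite subsets do.

The sequents with parameters of [KT] are the sentences $\varphi(\bar p)\to\psi(\bar p)$. We allow negation because otherwise the terminal structure satisfies every regular theory, and also every positive theory when $0\to1$ lies in $\mathcal E$, as it does in additive bases. Section 6 shows that, outside these cases and under mild assumptions, our notion is equivalent to the literal conclusion of [KT]. We do not characterise the weaker property of compactness for parameter-free theories alone.

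## 3. Łoś functors give compactness

For an endofunctor $F$ and a subobject $R\le A$, put $F[R]=\operatorname{im}(FR\to FA)$.

**Definition 3.1.** An *elementary functor* is a functor $F\colon\mathcal V\to\mathcal V$ that preserves finite products, together with:

- isomorphisms $\theta\colon F(A^X)\to(FA)^X$, natural in $A$ and in finite $X$, and compatible with $(A^X)^Y\cong A^{Y\otimes X}$;
- a natural transformation $\eta\colon\mathrm{id}\to F$ with $\theta\eta_{A^X}=(\eta_A)^X$.

We require the following for all subobjects $R,S$, arrows $g,h$ and finite $X$ for which they make sense.

**(E1)** $F[g^{-1}R]=(Fg)^{-1}F[R]$, $\ F[R\cap S]=F[R]\cap F[S]$, $\ F[R^X]=F[R]^X$ under $\theta$, and $F[[g=h]]=[Fg=Fh]$.

**(E2)** $F$ preserves covers of admissible size.

**(E3)** $\eta_A^{-1}F[R]=R$.

It is a *Łoś functor* if, for every ultrafilter $\mathcal U$ and all families $f_j$ of one admissible size,
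$$\operatorname{im}\Big(\prod\nolimits_{\mathcal U}Ff_j\Big)=\prod\nolimits_{\mathcal U}\operatorname{im}(Ff_j).\tag{Ł}$$

Factoring a family through its image shows that (E2) gives $F[\operatorname{im}f]=\operatorname{im}(Ff)$ for families of admissible size.

Let $\mathcal V$ be ready and $F$ a Łoś functor. Write
$$P(A_j)=\prod\nolimits_{\mathcal U}FA_j,\qquad P[R_j]=\prod\nolimits_{\mathcal U}F[R_j].$$
The functor $P$ preserves finite products and finite powers. Given structures $A_j$, define their *twisted ultraproduct* $A$ by applying $P$ to sorts and function symbols, and $P[-]$ to relation symbols. Interpret a parameter $p$ by the class of $(\eta p^{A_j})_j$. It suffices that each symbol be interpreted in almost all factors.

**Proposition 3.2.** *For every formula, $\varphi(A)=P[\varphi(A_j)]$. A sequent or a sentence $\varphi(\bar p)$ that holds in almost all $A_j$ holds in $A$. If $I$ is finite, any sentence holds in $A$ if and only if it holds in almost all $A_j$.*

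*Proof.* The naturality and compatibility of $\theta$ give $t_A=P(t_{A_j})$ for every term $t$, by induction.

By (E1) and readiness, $P[-]$ preserves inverse images, intersections and finite powers. It also preserves top subobjects. This handles $R^Y(t)$, $\top$ and $\wedge$.

By (E2) and (Ł),
$$P[\operatorname{im}f_j]=\operatorname{im}P(f_j).\tag{1}$$
In particular $P(R_j)\to P[R_j]$ lies in $\mathcal E$. Precomposing members of a family with arrows of $\mathcal E$ does not change its image. So (1) handles $\exists$ and, in the positive case, $\bot$ and $\vee$.

For equality, readiness, (E1) and (1) give
$$[P(g_j)=P(h_j)]\le\prod\nolimits_{\mathcal U}[Fg_j=Fh_j]=P[[g_j=h_j]]=\operatorname{im}P(\operatorname{eq}(g_j,h_j))\le[P(g_j)=P(h_j)].$$
This proves the first assertion, and the second follows.

Now let $I$ be finite. Then $\bar p^A\in P[\varphi(A_j)]$ if and only if $\eta\bar p^{A_j}\in F[\varphi(A_j)]$ for almost all $j$. By (E3), this says that $\varphi(\bar p)$ holds in almost all $A_j$. Boolean combinations follow because $\mathcal U$ is an ultrafilter. ∎

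*Proof of Theorem A(1).* Choose a model $A_j$ of each finite subset $j$ of the theory. Take an ultrafilter containing $\{j:\sigma\in j\}$ for every member $\sigma$, and apply Proposition 3.2. ∎

**Lemma 3.3.** *Let $\mathcal V$ be ready and $W$ a resolution. If all functors $\prod_{\mathcal U}F_W$ preserve covers of admissible size, then $F_W$ is a Łoś functor.*

*Proof.* By readiness, $F_W$ preserves finite limits, finite powers and $\mathcal M$. The arrows $W_d\to I$ induce $\eta$. Principal ultrafilters give (E2), and (E1) follows.

For every object $K$, the arrow $K\otimes W_d\to K$ lies in $\mathcal E$. By orthogonality, each $R\le A$ is therefore the inverse image of $R^{W_d}$ along $A\to A^{W_d}$. Passing to the colimit gives (E3).

Finally, $\prod_{\mathcal U}F_W$ preserves covers and $\mathcal M$, hence images. This gives (Ł). ∎

Under (P), and (U) in the positive case, the ultraproduct of covers $(B_{jk}\to A_j)_k$ gives a composite
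$$\sum\nolimits_k\prod\nolimits_{\mathcal U}B_{jk}\to\prod\nolimits_{\mathcal U}\sum\nolimits_kB_{jk}\to\prod\nolimits_{\mathcal U}A_j$$
of arrows in $\mathcal E$. So the constant resolution $I$ recovers the theorem of [KT].

## 4. Compactness gives a Łoś functor

In this section $\mathcal V$ is standard.

### Patterns

Let $G$ be finite. An *$n$-pattern on $G$* is a family $u=(u_k\colon X_k\to Y)_{k=1}^n$ of arrows between finite objects, together with $g\colon G\to Y$ such that $g\in\operatorname{im}u$. Up to isomorphism, the patterns form a set.

Let $f=(f_k\colon B_k\to A)_{k=1}^n$ and $a\colon G\to A$. The pair $(f,a)$ *matches* the pattern if there are $x_k\colon X_k\to B_k$ and $y\colon Y\to A$ with
$$f_kx_k=yu_k,\qquad yg=a.$$

**Lemma 4.1.** *We have $a\in\operatorname{im}f$ if and only if $(f,a)$ matches some pattern.*

*Proof.* Given a match, $y^{-1}(\operatorname{im}f)$ contains every $u_k$, hence $g$. Conversely, write $f$ as a filtered colimit of families $u^i$ of arrows between finite objects. Then $\operatorname{im}f=\operatorname{colim}_i\operatorname{im}u^i$, and $a$ lifts to some $\operatorname{im}u^i$. ∎

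Call an endofunctor $F$ *bounded* if, for every finite $G$ and admissible $n$, there is a finite set of patterns with the following property: for every family $f$ of size $n$ and every $a\colon G\to FA$ in $\operatorname{im}(Ff)$, the pair $(Ff,a)$ matches one of them.

**Lemma 4.2.** *A bounded elementary functor is a Łoś functor.*

*Proof.* The inclusion $\le$ in (Ł) always holds. For the other, let $a\colon G\to\prod_{\mathcal U}\operatorname{im}(Ff_j)$ with $G$ finite, and represent $a$ by arrows $a_j$. A single pattern is matched by $(Ff_j,a_j)$ for almost all $j$. These matches induce a match for $(\prod_{\mathcal U}Ff_j,a)$. Apply Lemma 4.1. ∎

Assume for the rest of this section that the logic is compact. We construct a bounded elementary functor, which proves Theorem A(2). Compactness is applied only to theories consisting of sequents and literals.

### Step 1: finitely many patterns suffice locally

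**Lemma 4.3.** *For every finite $G$ and admissible $n$, there is a finite set $\Pi(G,n)$ of patterns with the following property. If $f$ has size $n$ and $a\colon G\to A$ lies in $\operatorname{im}f$, there are $(u,g)\in\Pi(G,n)$, an arrow $e\colon Z\to I$ in $\mathcal E$, and arrows $\xi_k\colon Z\to B_k^{X_k}$ and $\upsilon\colon Z\to A^Y$ such that*
$$f_k^{X_k}\xi_k=A^{u_k}\upsilon,\qquad A^g\upsilon=\hat a\,e.\tag{2}$$

*Proof.* Take sorts $B_1,\dots,B_n,A,T$, function symbols $f_k\colon B_k\to A$ and $\alpha\colon T\to A^G$, and a parameter $t\colon I\to T$. The sequent
$$\top\vdash\bigvee\nolimits_k\exists b\,(f_k(b)=v)\tag{3}$$
says that $f$ is a cover. It is regular when $n=1$. For a pattern $\pi=(u,g)$, put
$$\mu_\pi(z)\ \equiv\ \exists x_1\dots x_n\,y\ \Big(\bigwedge\nolimits_kf_k^{X_k}(x_k)=u_k(y)\ \wedge\ g(y)=\alpha(z)\Big).$$
Apply Lemma 4.1 to the transpose of $\alpha t$. It shows that every model of (3) satisfies some $\mu_\pi(t)$. So (3) together with all $\neg\mu_\pi(t)$ has no model. By compactness, there is a finite set $\Pi(G,n)$ such that every model of (3) satisfies $\mu_\pi(t)$ for some $\pi\in\Pi(G,n)$.

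Given $(f,a)$, we may replace $A$ by $\operatorname{im}f$. Interpret $T=I$, $t=\mathrm{id}$ and $\alpha=\hat a$, and choose such a $\pi$. Let $Z$ interpret the conjunction in $\mu_\pi$, with projections $e,\xi_k,\upsilon$. These satisfy (2). The truth of $\mu_\pi(t)$ says that $\mathrm{id}_I\in\operatorname{im}e$, so $e\in\mathcal E$. ∎

### Step 2: one pattern for all covers of the unit

**Lemma 4.4.** *There are a regular cardinal $\kappa$, an elementary functor $F$ preserving $\kappa$-filtered colimits, and a $1$-pattern $\rho$ on $I$, such that $(Fe,\eta_I)$ matches $\rho$ for every $e\colon Z\to I$ in $\mathcal E$.*

*Proof.* Let $\lambda$ be an infinite cardinal bounding the number of arrows in a skeleton of the finite objects, and put $\kappa=\lambda^+$. An object $A$ is $\kappa$-presentable exactly when $|\mathcal V(X,A)|\le\lambda$ for all finite $X$. So a skeleton $\mathcal C$ of these objects is closed, up to isomorphism, under finite products, finite powers and subobjects.

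*The theory.* Form a structure $C$ with one sort for each $A\in\mathcal C$, interpreted as $A$. For all arities $X,Y$, give it a function symbol for every arrow $C^X\to C^Y$, a relation symbol for every subobject of $C^X$, and a parameter for every arrow $I\to C^X$. Let $\mathbb T$ consist of all sequents and literals of our fragment that hold in $C$.

Add a sort $Z_*$ and a function symbol $q\colon Z_*\to I$. For every $e\colon Z\to I$ in $\mathcal E$ with $Z\in\mathcal C$ finite, add a symbol $q_e\colon Z_*\to Z$. Extend $\mathbb T$ by sequents saying that $q$ is a cover and that $eq_e=q$.

This theory is finitely satisfiable. If only $q_{e_1},\dots,q_{e_m}$ occur, expand $C$ by
$$Z_*=Z_1\otimes\dots\otimes Z_m,\qquad q=e_1\otimes\dots\otimes e_m\in\mathcal E,$$
and obtain $q_{e_i}$ by replacing the $i$th factor of $q$ by an identity. So the theory has a model $H$.

*The functor on $\mathcal C$.* Let $FA$ and $Fg$ be the interpretations in $H$ of the sort $A$ and the symbol $g$. Every equation between terms that holds in $C$ holds in $H$, so $F$ is a functor.

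The object $A^X$ occurs both as a sort and as a power of the sort $A$. There are mutually inverse function symbols between the two, and they give $\theta$. Its naturality and compatibility are equations between terms. In the same way, $F$ preserves finite products.

For a subobject $m\colon R\to A$, the sequents $R(x)\dashv\vdash\exists r\,(m(r)=x)$ show that $H$ interprets the relation symbol $R$ as $F[R]$. Each instance of (E1) in $\mathcal C$ is therefore expressed by a pair of sequents in $\mathbb T$. Each instance of (E2) is expressed by (3).

We obtain $\eta$ by the method of diagrams, as in [KT, §6]. For $a\colon X\to A$ with $X$ finite, let $p_a$ be the parameter for $\hat a$, and view $p_a^H$ as an arrow $X\to FA$. The literals $u(p_a)=p_{au}$ make these arrows a cocone on the canonical diagram of $A$. So there is a unique $\eta_A$ with $\eta_Aa=p_a^H$ for all $a$. Its properties follow from further literals in $\mathbb T$:

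- The literals $g^X(p_a)=p_{ga}$ give naturality.
- For $a\colon Y\to A^X$ with transpose $a'\colon Y\otimes X\to A$, the literals $\theta^Y(p_a)=p_{a'}$ give $\theta\eta_{A^X}=(\eta_A)^X$.
- The literals $R^X(p_a)$ and $\neg R^X(p_a)$ show that $a\in R$ if and only if $\eta_Aa\in F[R]$. This is (E3).

*Extension to $\mathcal V$.* The category $\mathcal V$ is the free completion of $\mathcal C$ under $\kappa$-filtered colimits. So $F$ extends to an endofunctor preserving these colimits, and $\theta$ and $\eta$ extend with it.

Every configuration of objects, arrows, subobjects or covers in Definition 3.1 is a $\kappa$-filtered colimit of configurations of the same kind in $\mathcal C$. Indeed, write the underlying finite diagram as such a colimit. Then replace the approximations to each subobject, or to the codomain of a cover, by the appropriate images. This does not change the colimit. All the operations involved commute with $\kappa$-filtered colimits, so the extension is elementary.

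*The pattern.* Since $q^H\colon Z_*^H\to FI$ is a cover, $(q^H,\eta_I)$ matches some pattern $\rho$. For finite $Z$ we have $q^H=Fe\circ q_e^H$, so $(Fe,\eta_I)$ matches $\rho$ as well. The case of arbitrary $Z$ follows from (∗). ∎

### Step 3: combining the patterns

**Lemma 4.5.** *For this $F$, and for every finite $G$ and admissible $n$, there is a finite set of patterns such that $(Ff,\eta_Aa)$ matches one of them whenever $f$ has size $n$ and $a\colon G\to A$ lies in $\operatorname{im}f$.*

*Proof.* Write $\rho=(v\colon V\to V',\ h\colon I\to V')$. For $\pi=(u,g)\in\Pi(G,n)$, form the finite object
$$Y'=(V\otimes Y)+_{V\otimes G}(V'\otimes G),$$
the pushout of $V\otimes g$ and $v\otimes G$. Let $\rho*\pi$ consist of the arrows
$$V\otimes X_k\xrightarrow{V\otimes u_k}V\otimes Y\to Y',\qquad G\xrightarrow{h\otimes G}V'\otimes G\to Y'.$$

We check that this is a pattern. Suppose $R\le Y'$ contains all the arrows $V\otimes X_k\to Y'$. The inverse image of $R^V$ along $Y\to(Y')^V$ contains every $u_k$, hence $g$. Thus $V\otimes G\to Y'$ lies in $R$. The inverse image of $R^G$ along $V'\to(Y')^G$ therefore contains $v$, hence $h$. So $G\to Y'$ lies in $R$.

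Given $(f,a)$, take $\pi,e,\xi_k,\upsilon$ from Lemma 4.3. Lemma 4.4 gives $x\colon V\to FZ$ and $x'\colon V'\to FI$ with $Fe\circ x=x'v$ and $x'h=\eta_I$. Transpose the three arrows $\theta\circ F\xi_k\circ x$, $\ \theta\circ F\upsilon\circ x$ and $\theta\circ F\hat a\circ x'$ to obtain
$$b_k\colon V\otimes X_k\to FB_k,\qquad c\colon V\otimes Y\to FA,\qquad c'\colon V'\otimes G\to FA.$$
By (2) and the naturality of $\theta$,
$$Ff_k\circ b_k=c\,(V\otimes u_k),\qquad c\,(V\otimes g)=c'(v\otimes G).$$
Also $c'(h\otimes G)=\eta_Aa$, because $\theta\circ F\hat a\circ\eta_I=(\eta_A)^G\hat a$. So $c$ and $c'$ induce an arrow $Y'\to FA$. Together with the $b_k$, it is a match of $(Ff,\eta_Aa)$ with $\rho*\pi$. ∎

### Step 4: iteration

Put
$$F^\omega A=\operatorname{colim}\big(A\xrightarrow{\eta_A}FA\xrightarrow{\eta_{FA}}F^2A\to\cdots\big).$$
By (E2), $F^{m+1}[R]=F[F^m[R]]$, so every $F^m$ is elementary. The transition maps commute with the isomorphisms $\theta$, by naturality of $\eta$ and the identity $\theta\eta_{A^X}=(\eta_A)^X$. Finite limits, finite powers and images commute with the colimit. Hence $F^\omega$ is elementary.

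Let $a\colon G\to F^\omega A$ lie in $\operatorname{im}(F^\omega f)$, with $G$ finite. It comes from some $a_m\colon G\to F^mA$ in $\operatorname{im}(F^mf)$. Apply Lemma 4.5 to $(F^mf,a_m)$ and compose the match with the natural map $F^{m+1}\to F^\omega$. Then $(F^\omega f,a)$ matches one of the finitely many patterns $\rho*\pi$.

Thus $F^\omega$ is bounded, and Lemma 4.2 completes the proof of Theorem A(2). ∎

## 5. The explicit criteria

*Proof of Theorem A(3).* Write $F$ for the functor $F^\omega$ just constructed. An arrow $m$ is monic exactly when $[mp_1=mp_2]=[p_1=p_2]$, where $p_1,p_2$ are the product projections. So (E1) shows that $F$ preserves monomorphisms. These all lie in $\mathcal M$, so $F[R]=FR$, and $F$ preserves finite limits.

The functor $Q=\mathcal V(I,F-)$ preserves finite limits and $\kappa$-filtered colimits. The category of elements of $Q|_{\mathcal C}$ is therefore cofiltered. So is its slice $D$ over $(I,\eta_I)$. An object $d\in D$ consists of arrows $w_d\colon W_d\to I$ and $x_d\colon I\to FW_d$ with $Fw_d\circ x_d=\eta_I$. Then $\eta_I\in F[\operatorname{im}w_d]$, so $w_d\in\mathcal E$ by (E3). Thus $W$ is a resolution.

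By the Yoneda lemma and cofinality, $Q\cong\operatorname{colim}_d\mathcal V(W_d,-)$ on $\mathcal C$. Both sides preserve $\kappa$-filtered colimits, so this holds on $\mathcal V$. Naturally in $A$ and in finite $G$,
$$\mathcal V(G,FA)\cong Q(A^G)\cong\operatorname{colim}_d\mathcal V(G,A^{W_d})\cong\mathcal V(G,F_WA).$$
The finite objects are dense, so $F\cong F_W$. Hence $F_W$ is bounded, and it is a Łoś functor by Lemma 3.3. ∎

*Proof of Theorem B.* Assume (R), and put $P=\prod_{\mathcal U}F_W$. Let $f_j=(B_{jk}\to A_j)_{k=1}^n$ be covers, and let $a\colon G\to P(A_j)$ with $G$ finite. Represent $a$ by arrows $a_j\colon W_{d_j}\otimes G\to A_j$, and apply (R) to the pullback of $f_j$ along $a_j$.

For each $i$, the restriction $G_i\to F_WA_j$ then lifts to $F_WB_{jk}$ for some $k$. One value of $k$ works for almost all $j$, so $a|_{G_i}\in\operatorname{im}P(f_j)$. Since the $G_i$ cover $G$, we get $a\in\operatorname{im}P(f_j)$. So $P$ preserves covers, and Lemma 3.3 and Theorem A(1) give compactness.

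Conversely, assume compactness and take the bounded functor $F_W$ above. Fix $G$, $n$ and the associated finite set of patterns. Each pattern gives a cover $(G\times_YX_k\to G)_k$, by pullback stability. Fibre products over $G$ give a common refinement $(G_i\to G)_i$ of these finitely many covers. By (∗) we may take the $G_i$ finite.

Let $f$ be a cover of $W_d\otimes G$ of size $n$, and let $a\colon G\to F_W(W_d\otimes G)$ be the canonical arrow. The pair $(F_Wf,a)$ matches one of the patterns, so each $a|_{G_i}$ lifts to some $F_WB_k$. Since the $G_i$ are finite, these lifts and their equations are realised at a single stage $d'\to d$. Transposing gives (R). ∎

*Proof of Theorem C.* Assume compactness. The arrow $e$ in Lemma 4.3 splits, and composing (2) with a section gives a match. So the identity is bounded, and hence is a Łoś functor. The converse is Theorem A(1).

It remains to derive (P) and (U) from boundedness of the identity. Condition (U) is (Ł) applied to coproduct injections and to the empty cover of $0$.

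For (P), let $e_j\colon B_j\to A_j$ lie in $\mathcal E$, and let $a\colon G\to\prod_jA_j$ with $G$ finite. Partition the index set into finitely many parts, so that on each part the pairs $(e_j,a_j)$ match a common pattern. On a part $K$, the pair $(\prod_Ke_j,(a_j)_{j\in K})$ matches that pattern too. Since $\mathcal E$ and $\mathcal M$ are closed under finite products, images commute with finite products. So $a\in\operatorname{im}\prod_je_j$. As $a$ was arbitrary, $\prod_je_j\in\mathcal E$. ∎

## 6. Comparison with the one-sorted statement

**Proposition 6.1.** *Let $\mathcal V$ be standard, with $\mathcal M$ all monomorphisms. Suppose that coproduct injections are monic and that $0\to1$ is not in $\mathcal E$. Then positive logic is compact if and only if the conclusion of the Kamsma–Tendas theorem holds for positive logic. In that conclusion there is one sort, and models of finite subsets must interpret all symbols.*

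*Proof.* If the logic is compact, Theorem A(2) and twisted ultraproducts give that conclusion. For the converse, by Section 4 it suffices to treat a finitely satisfiable theory of sequents and literals. We translate it in three stages.

*Function symbols.* For each term or subterm $t$ that occurs, introduce a relation symbol $\Gamma_t$ and the sequents
$$\top\vdash\exists y\,\Gamma_t(x,y),\qquad \Gamma_t(x,y)\wedge\Gamma_t(x,y')\vdash y=y'.$$
They say that the first projection of $\Gamma_t$ is a monomorphism in $\mathcal E$, hence invertible. So $\Gamma_t$ is the graph of an arrow. Add the defining equivalences for the graph of a term $u(x)$, of a power, of a product and of a composite. These use, respectively, equality, $\Gamma_t^Z$, conjunction and relational composition.

Replace $s=t$ by $\exists y\,(\Gamma_s(x,y)\wedge\Gamma_t(x,y))$, and $R^Y(t)$ by $\exists y\,(\Gamma_t(x,y)\wedge R^Y(y))$. Each new quantifier takes the image of a monomorphism, so interpretations are unchanged.

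*Sorts.* Replace each sort $s$ by a predicate $S_s$ of arity $I$, and each arity $X$ by $\sum_sX_s$. Put $S_X(x)\equiv\bigwedge_sS_s^{X_s}(x_s)$. Conjoin $S_X$ to every atomic formula of arity $X$, and add $S_X(p)$ for each parameter of arity $X$. By induction on formulas, a model of the result restricts on the $S_s$ to a model of the previous theory.

Conversely, a model $(A_s)$ of a finite subset gives a one-sorted model on $1+\sum_sA_s$. Unused parameters are interpreted through the summand $1$, and unused relation symbols arbitrarily.

*Negation.* Let $O$ be the least subobject of $1$. The arrow $0\to1\otimes O$ lies in $\mathcal E$, so $1\otimes O$ maps to $O$. An arrow $I\to O$ would then give $1\cong1\otimes I\to O$, forcing $O=1$, which is excluded. So $\bot(\bar p)$ never holds, and $\neg\varphi(\bar p)$ can be replaced by $\varphi(\bar p)\vdash\bot(\bar p)$.

Each stage preserves finite satisfiability and reflects satisfiability. ∎

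This applies to all the bases in Theorem D(1) and D(3).

## 7. Proof of Theorem D

Coherent toposes are standard bases [KT, §9.3].

### 7.1. A topos with compactness but without Łoś's theorem

Let $\mathcal S$ be the category of finite sets coloured by $\mathbb N$, with colour-preserving maps. The injections $S\to S+T$ are closed under pushout and composition. As singleton covers, they generate a topology on the finitely complete category $\mathcal S^{\mathrm{op}}$. Let $\mathcal V$ be its topos of sheaves, which is coherent.

Since $S\to S+T\rightrightarrows S+T+T$ is an equaliser, the representables $yS=\mathcal S(S,-)$ are sheaves. We have $yS\times yT=y(S+T)$, and every $yT\to1$ is epic.

Choose a chain $T_0\subset T_1\subset\cdots$, where $T_d$ has $d$ elements of each colour below $d$ and no others. Then $W_d=yT_d$ is a resolution. We verify (R).

Cover a finite object $G$ by finitely many representables $yS_i$, and let $(B_k\to W_d\times G)_k$ be a cover. By local surjectivity, each arrow $y(T_d+S_i)\to W_d\times G$ lifts to some $B_k$ after restriction to $y(T_d+T+S_i)$, for some $T$. For all large $d'$, the inclusion $T_d\to T_{d'}$ extends to $T_d+T$. So $W_{d'}\times yS_i\to W_d\times G$ lifts to $B_k$. Theorem B now shows that positive logic is compact.

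Let $U_i$ be represented by a point of colour $i$. Each $U_i\to1$ is epic, so $U_i$ satisfies $\exists x\,\top$. A finite set has only finitely many colours, so $\prod_{i\in K}U_i=0$ for every infinite $K$. Thus (P) fails, and every nonprincipal ultraproduct of the $U_i$ is empty. This proves D(1). ∎

### 7.2. Quasi-coherent sheaves

Call $c\colon X'\to X$ *internally projective* if, for every $e\colon B\to A$ in $\mathcal E$, the arrow $A^c\colon A^X\to A^{X'}$ lies in $\operatorname{im}(e^{X'})$.

**Proposition 7.1.** *Let $\mathcal V$ be standard, with $\mathcal M$ all monomorphisms and $\mathcal E$ stable under pullback. Suppose every finite $G$ has an internally projective cover $G'\to G$ with $G'$ finite. Then regular logic is compact. If $\mathcal V$ has finite biproducts, so is positive logic.*

*Proof.* Internally projective arrows are closed under $\otimes$. Indeed, let $X'\to X$ and $Y'\to Y$ be two such arrows, and put $C=\operatorname{im}(e^{X'})$. Then $A^X\to A^{X'}$ factors through $C$, and $C^Y\to C^{Y'}$ lies in the image of $(B^{X'})^{Y'}$.

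Let $(Z_\ell\to I)_{\ell\in\Lambda}$ list, up to isomorphism, each arrow of $\mathcal E$ from a finite object to $I$ infinitely often. Put $Z_\ell(0)=I$ and $Z_\ell(1)=Z_\ell$. For $m\ge1$, choose internally projective covers $Z_\ell(m+1)\to Z_\ell(m)$ with finite domain. For finitely supported $d\colon\Lambda\to\mathbb N$, set
$$W_d=\bigotimes\nolimits_\ell Z_\ell(d(\ell)).$$
With the arrows $W_{d'}\to W_d$ for $d'\ge d$, this is a resolution.

We verify (R) using the cover $G'\to G$. Let $e\colon B\to A=W_d\otimes G$ lie in $\mathcal E$. Obtain $d^+$ by adding $1$ to each nonzero value of $d$, and put $K=W_{d^+}\otimes G'$. The arrow $c\colon K\to A$ is internally projective, so $\hat c\colon I\to A^K$ lies in $\operatorname{im}(e^K)$.

By pullback stability and (∗), there is a cover $Z\to I$ with $Z$ finite such that $Z\otimes K\to A$ factors through $e$. Choose $\ell$ outside the support of $d$ with $Z_\ell\cong Z$ over $I$. Let $d'$ agree with $d^+$ except that $d'(\ell)=1$. This proves (R).

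If $\mathcal V$ has finite biproducts, then $F_W$ and ultraproducts preserve them. Preservation of finite covers then reduces to preservation of $\mathcal E$, so positive logic is compact by Lemma 3.3. ∎

For example, this applies to the representations of any affine group scheme over a field, since finite powers are exact there.

For a quasi-compact quasi-separated scheme $\mathfrak X$, the abelian category $\mathrm{QCoh}(\mathfrak X)$ is locally finitely presentable. Its finite objects are the sheaves of finite presentation, and powers by them are the usual sheaf Homs. So it is a standard base.

*Sufficiency in D(2).* Let $\mathfrak X$ be semi-separated, meaning that the intersection of any two affine opens is affine. Choose a finite affine open cover $j_i\colon U_i\to\mathfrak X$. The $j_i$ are affine morphisms, so the functors $j_{i*}$ are exact.

For finite $G$, choose finite free covers $L_i\to G|_{U_i}$. Pull back each epimorphism $j_{i*}L_i\to j_{i*}j_i^*G$ to $G$, and take the fibre product of the results over $G$. By (∗), we obtain a cover $c\colon G'\to G$ with $G'$ finite that factors through $L_i$ on each $U_i$.

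Let $e\colon B\to A$ be epic. On $U_i$, the arrow $A^c$ factors through $A^{L_i}$, and $e^{L_i}$ is epic. So $A^c\in\operatorname{im}(e^{G'})$, and Proposition 7.1 applies. ∎

*Necessity in D(2).* We adapt the test ideal that Slávik and Šťovíček [SS] use to show that a flat generator forces semi-separatedness.

Let $\mathfrak X$ be Noetherian, and suppose that regular logic is compact. Let $U,V$ be affine opens, and let $G$ be the coherent ideal of the reduced closed subscheme $\mathfrak X\setminus V$. Take $W$ and $(G_i\to G)_i$ from Theorem B, and let $c\colon G'=\bigoplus_iG_i\to G$ be the induced epimorphism.

For any epimorphism $e\colon B\to G$, apply (R) to $W_d\otimes e$. It shows that some $W_{d'}\otimes G'\to G$ factors through $e$. The epimorphism $W_{d'}\to\mathcal O_{\mathfrak X}$ splits on stalks. Therefore
$$c_x\text{ factors through }e_x\text{ for every point }x.\tag{4}$$

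Let $x$ be a closed point of $\mathfrak X$, with an affine neighbourhood $U'$ and ideal sheaf $\mathcal I$. Choose an exact sequence $0\to\mathcal K\to\mathcal O_{U'}^r\to G|_{U'}\to0$. For each $N$, the epimorphism $\mathcal O_{U'}^r/\mathcal I^N\mathcal K\to G|_{U'}$ is invertible away from $x$. So it glues with the identity of $G$ on $\mathfrak X\setminus\{x\}$ to an epimorphism onto $G$.

Write $(O,\mathfrak m)$ for the local ring at $x$, and $K=\mathcal K_x$. By (4), $c_x$ lifts to $O^r/\mathfrak m^NK$ for every $N$.

Choose a presentation $O^m\xrightarrow{\sigma}O^l\to G'_x\to0$ and a map $\gamma\colon O^l\to O^r$ over $c_x$. Then $\gamma\sigma\in\operatorname{Hom}(O^m,K)=K^m$. Put $L=\operatorname{Hom}(O^l,K)\sigma\subseteq K^m$. The lifts just obtained and Krull's intersection theorem give
$$\gamma\sigma\in\bigcap\nolimits_N(L+\mathfrak m^NK^m)=L.$$
So $c_x$ lifts to $O^r$. Every point specialises to a closed point, so every stalk of $c$ factors through a free module.

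Let $f_1,\dots,f_s$ generate $G(U)$. The class of $c|_U$ in the cokernel of
$$\operatorname{Hom}(G'|_U,\mathcal O_U^s)\to\operatorname{Hom}(G'|_U,G|_U)$$
vanishes at every prime. Hence $c|_U$ factors through $(f_i)\colon\mathcal O_U^s\to G|_U$.

Since $V$ is affine and $G|_V=\mathcal O_V$, some section of $G'$ over $V$ maps to $1$. Restricting it to $U\cap V$ shows that the $f_i$ generate the unit ideal of $\mathcal O(U\cap V)$. The nonvanishing locus of $f_i$ in $U\cap V$ is the affine open $D(f_i)\subseteq U$. These two facts imply that $U\cap V$ is affine [H, Exercise II.2.17(b)]. ∎

### 7.3. Failures of compactness

In the sheaves on a Stone space, $1$ is projective, because every open cover is refined by a finite clopen partition. If positive logic were compact, the identity would be bounded, by the proof of Theorem C.

Suppose that the cover $(b,\neg b)$ of $1$ by complementary clopens, with the point $\mathrm{id}_1$, matches a pattern $(X_1,X_2\to Y,\ 1\to Y)$. The supports of $X_1$ and $X_2$ cover $1$ and lie in $b$ and $\neg b$ respectively. So $b$ is the support of $X_1$, and the pattern determines $b$. Boundedness therefore forces there to be only finitely many clopens, so the space is finite.

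In $\mathbf{Pos}$ and $\mathbf{Cat}$, strong epimorphisms are surjective on objects, so $1$ is $\mathcal E$-projective. Also $\mathcal E$ is closed under binary products, since $\otimes=\times$. By Theorem C it suffices to refute (P).

For $n\ge1$, let
$$e_n\colon\sum_{i<n}\{i<i+1\}\longrightarrow[n]=\{0<\dots<n\}$$
be the evident map. It factors through no proper subobject, so it is a strong epimorphism. But $\prod_ne_n$ factors through the subobject of $\prod_n[n]$ that has all the objects and only those arrows $x\le y$ with $\sup_n(y_n-x_n)<\infty$. This subobject omits the arrow $(0)_n\le(n)_n$. So $\prod_ne_n\notin\mathcal E$, which proves D(3). ∎

## References

[AR] J. Adámek and J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge University Press, 1994.

[B] M. Barr, Representation of categories, *J. Pure Appl. Algebra* 41 (1986).

[H] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

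[K] R. Kanda, Non-exactness of direct products of quasi-coherent sheaves, *Doc. Math.* 24 (2019); arXiv:1810.08752.

[KT] M. Kamsma and G. Tendas, The compactness theorem for enriched logic, arXiv:2610.23278 (2026).

[MS] J. A. Makowsky and S. Shelah, Positive results in abstract model theory: a theory of compact logics, *Ann. Pure Appl. Logic* 25 (1983), 263–299.

[RT1] J. Rosický and G. Tendas, Enriched concepts of regular logic, *J. Symb. Log.* (2025); arXiv:2406.12617.

[RT2] J. Rosický and G. Tendas, Enriched positive logic, arXiv:2509.20019.

[SS] A. Slávik and J. Šťovíček, On flat generators and Matlis duality for quasicoherent sheaves, *Bull. Lond. Math. Soc.* 53 (2021); arXiv:1902.05740.
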